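\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title[A sharp decay threshold]{A sharp decay threshold for Wigner--von Neumann type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slowly a potential of generalized bounded variation may decay without losing its absolutely continuous spectrum. The $L^p$ hypothesis of earlier work is replaced by a series test, which allows logarithmic decay and depends on the number of rationally independent phases. The test is exact. For a sum of $d\ge2$ cosines multiplied by a convex function $\gamma$ decreasing to zero, the absolutely continuous spectrum is $[0,\infty)$ if $\sum n^{d-2}\gamma(n!)^2$ converges, and is empty for almost all frequencies if it diverges. For $\gamma=(\log x)^{-s}$ and almost all frequencies and boundary conditions, this gives a transition from pure point to absolutely continuous spectrum at $s=(d-1)/2$.
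\end{abstract}

\maketitle

\section{Introduction}

This paper concerns half-line Schr\"odinger operators whose potentials oscillate and decay more slowly than any power. A model case is
\begin{equation}\label{model}
V(x)=\frac{\cos x+\cos\alpha x}{(\log(x+2))^{s}},\qquad s>0.
\end{equation}
We write $H_\theta$ for $-\Delta+V$ on $L^2(0,\infty)$ with the boundary condition $u'(0)\sin\theta=u(0)\cos\theta$, and $\mu_\theta$ for its canonical spectral measure. Let $S$ be the set of $E>0$ for which the equation
\begin{equation}\label{eq}
-u''+Vu=Eu
\end{equation}
has an unbounded solution. We work in the following class, which Lukic~\cite{L13} introduced as an extension of the example of Wigner--von Neumann~\cite{WvN}.

\begin{defn}
Let $A=-A\subset\R$ be finite. A real potential $V$ is a \emph{decaying potential of generalized bounded variation} with phases $A$ if
\begin{equation}\label{gbv}
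V(x)=\sum_{\phi\in A}b_\phi(x)e^{i\phi x}+W(x),
\end{equation}
where $W\in L^1$ and each $b_\phi$ has bounded variation and tends to $0$ at infinity.
\end{defn}

The main theorem of \cite{L13} shows that $S$ is finite if, in addition, $V\in L^1+L^p$ for some $p<\infty$. The exceptional energies come from sums of fewer than $p$ phases, and they can be eigenvalues \cite{Kr,L13}. Later work treats infinitely many phases, with bounds on the Hausdorff dimension of $S$ (Lukic~\cite{L14}), and periodic backgrounds (Lukic--Ong~\cite{LO}). All these results keep the $L^p$ hypothesis, so none of them applies to \eqref{model}. For periodic oscillations no rate of decay is needed; see Golinskii--Nevai~\cite{GN}. The problem of finding the critical rate for almost periodic oscillations is discussed in the introduction of \cite{L14}. We solve it here for finitely many phases.

With the convention $b_0=0$ if $0\notin A$, put
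\begin{equation}\label{tau}
\tau(x)=|b_0(x)|+\sum_{\phi\ne0}|b_\phi(x)|^2,
\end{equation}
and let $\tau^*$ be the nonincreasing rearrangement of $\tau$.

\begin{thm}\label{T1}
Let $V$ be given by \eqref{gbv}, and let the span of $A$ over $\mathbb Q$ have dimension at most $d$, where $d\ge2$. If
\begin{equation}\label{test}
\sum_{n=1}^\infty n^{d-2}\,\tau^*(n!)^\beta<\infty
\end{equation}
for some $\beta\in(0,1]$, then $S$ has zero $\beta$-dimensional Hausdorff measure. Consequently,
\begin{enumerate}[\rm(i)]
\item $[0,\infty)$ is an essential support of the a.c.\ part of every $\mu_\theta$;
\item on $(0,\infty)$, the singular part of every $\mu_\theta$ is carried by a set of zero $\beta$-dimensional Hausdorff measure;
\item for a.e.\ $\theta$, the spectrum of $H_\theta$ on $(0,\infty)$ is purely a.c.
\end{enumerate}
\end{thm}

No arithmetic condition is placed on the phases. In the $L^p$ case $\tau^*(x)=O(x^{-1/p})$, whereas \eqref{test} asks only for a power of $\log x$. The proof gives a criterion at each individual energy, which also recovers the finiteness of $S$ in the $L^p$ case (Remark~\ref{R3}).

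The next theorem shows that the case $\beta=1$ of \eqref{test} is the exact condition for (i), for every $d$. Consider
\begin{equation}\label{wvn}
V(x)=\gamma(x)\Bigl(\lambda_0+\sum_{k=1}^d\lambda_k\cos(\alpha_kx+\xi_k)\Bigr),\qquad d\ge2,
\end{equation}
where $\lambda_0,\xi_k\in\R$ and $\lambda_k,\alpha_k>0$ for $k\ge1$. We assume that $\gamma$ is positive, nonincreasing and locally absolutely continuous on $[0,\infty)$, with $\gamma(x)\to0$ and $\gamma'(x)=O(1/x)$ as $x\to\infty$. The last condition is automatic if $\gamma$ is convex. Put
\[
\kappa=2\ \text{ if }\lambda_0=0,\qquad \kappa=1\ \text{ if }\lambda_0\ne0,
\]
so that $\tau\asymp\gamma^\kappa$. In the next two theorems $\gamma$, $\lambda_k$, $\xi_k$ and $\alpha_1$ are fixed, and ``a.e.\ $\alpha$'' refers to Lebesgue measure in $(\alpha_2,\dots,\alpha_d)$.

\begin{thm}\label{T2}
Let $V$ be given by \eqref{wvn}, and consider the series
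\begin{equation}\label{series}
\sum_{n=1}^\infty n^{d-2}\gamma(n!)^\kappa .
\end{equation}
\begin{enumerate}[\rm(i)]
\item If it converges, then $\sigma_{\rm ac}(H_\theta)=[0,\infty)$ for all $\alpha$ and all $\theta$.
\item If it diverges, then for a.e.\ $\alpha$ we have $\sigma_{\rm ac}(H_\theta)=\emptyset$ for all $\theta$, and the spectrum on $(0,\infty)$ is purely singular continuous for a dense $G_\delta$ set of $\theta$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Let $V$ be given by \eqref{wvn}, with $\gamma(x)\asymp(\log x)^{-s}$ for large $x$, and let $s_c=(d-1)/\kappa$.
\begin{enumerate}[\rm(i)]
\item If $s>s_c$, or if $s=s_c$ and $d\ge3$, then for every $\alpha$ the set $S$ has zero Lebesgue measure and Hausdorff dimension at most $s_c/s$. For a.e.\ $\theta$ the spectrum on $(0,\infty)$ is purely a.c.
\item If $s=s_c$ and $d=2$, then for a.e.\ $\alpha$ there is no a.c.\ spectrum.
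\item If $0<s<s_c$, then for a.e.\ $\alpha$ and a.e.\ $\theta$, $H_\theta$ has pure point spectrum, with eigenvalues dense in $[0,\infty)$.
\end{enumerate}
\end{thm}

Thus, for a given $s$ and a.e.\ $\alpha$, the potential \eqref{model} has a.c.\ spectrum exactly when $s>1/2$. We do not decide whether the dimension bound is attained, or whether singular continuous spectrum can occur for exceptional $\theta$ under \eqref{test}.

The following heuristic explains the series. Near $x=n!$, resonances of order up to about $n$ have enough room to affect solutions. There are about $n^{d-1}$ of them in a unit energy interval, and each moves a distance of order $\tau(n!)$ as the potential dies out. The series decides whether a typical energy is crossed infinitely often. Moving gaps were used to destroy a.c.\ spectrum by Last~\cite{Last} and Last--Lukic~\cite{LL}, for potentials constructed for that purpose. Here the potential is given, and the main difficulty is to show that enough of its gaps are not abnormally small.

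We use four standard facts.
\begin{enumerate}[(F1)]
\item On $(0,\infty)\setminus S$, $\mu_\theta$ is equivalent to Lebesgue measure \cite{Be,GP,St}.
\item The a.c.\ parts of the $\mu_\theta$ are mutually equivalent, and a Borel set of Lebesgue measure zero is $\mu_\theta$-null for a.e.\ $\theta$ \cite{Si}.
\item If $V$ is bounded, then for $\mu_\theta$-a.e.\ $E$ the solution obeying the boundary condition satisfies $|u|+|u'|=O(x)$; see, e.g., \cite{LS}.
\item For a dense $G_\delta$ set of $\theta$, $H_\theta$ has no eigenvalues in its essential spectrum \cite{DMS,Go}. For our potentials the essential spectrum is $[0,\infty)$.
\end{enumerate}

Section~\ref{S2} solves a Riccati equation approximately, and Section~\ref{S3} deduces Theorem~\ref{T1}. Section~\ref{S4} studies a single resonance. Theorems~\ref{T2} and \ref{T3} are proved in Section~\ref{S5}, using a lower bound whose proof occupies Section~\ref{S6}. The letter $C$ denotes positive constants which may change from line to line, and $\log^\pm t=\max(0,\pm\log t)$.

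\section{The Riccati equation}\label{S2}

Let $A_N$ be the set of sums of at most $N$ elements of $A$, with $A_0=\{0\}$. Write $E=\eta^2/4$ with $\eta>0$, and define
\[
N_\eta(t)=\inf\{N:\dist(\eta,A_N)\le t\}\in[0,\infty].
\]
In this section the coefficients in \eqref{gbv} are frozen. For $b\in\mathbb C^A$ let $V_b(x)=\sum b_\phi e^{i\phi x}$ and $|b|=\sum|b_\phi|$, and define $\tau(b)$ as in \eqref{tau}.

\begin{lemma}\label{Lric}
Let $\eta\notin A_5$. There are $C_\eta,\tau_0>0$ and functions $w_b\in C^1(\R)$, defined for $\tau(b)\le\tau_0$, such that $w_0=0$, $\|w_b-w_{\tilde b}\|_\infty\le C|b-\tilde b|$, and
\begin{equation}\label{ric}
\|w_b'+i\eta w_b+w_b^2-V_b\|_\infty\le\Phi_\eta(\tau(b)).
\end{equation}
Here $\Phi_\eta$ is the nondecreasing function with $\Phi_\eta(t)=t^{N_\eta(C_\eta t)/8}$ for $0<t<1$, $\Phi_\eta(0)=0$, and $\Phi_\eta(t)=1$ for $t\ge1$.
\end{lemma}

The proof starts with a finite iteration, in the spirit of \cite{HL,L13,L14}. All higher orders are then handled by one contraction.

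\begin{proof}
Let $\ell(\phi)=\min\{N:\phi\in A_N\}$. For $\rho\ge1$,
\[
\|f\|_\rho=\sum_\phi|\hat f(\phi)|\rho^{\ell(\phi)}
\]
is a Banach algebra norm on series $f=\sum\hat f(\phi)e^{i\phi x}$ with frequencies in $\bigcup A_N$. Write $\langle f\rangle=\hat f(0)$. Let $\tau=\tau(b)>0$ be small and take $\rho=\tau^{-1/8}$. Note that $|b|\le C\tau^{1/2}$.

Since $\eta\notin A_5$, the equations
\[
a_1'+i\eta a_1=V_b,\qquad a_j'+i\eta a_j=-\sum_{k=1}^{j-1}a_ka_{j-k}\quad(2\le j\le5)
\]
have solutions $a_j$ with frequencies in $A_j$, and $a_j$ is a homogeneous polynomial of degree $j$ in $b$. Let $a=a_1+\dots+a_5$ and
\[
r=V_b-a'-i\eta a-a^2=-\sum_{j,k\le5,\ j+k>5}a_ja_k .
\]
Then $\|r\|_1\le C\tau^3$ and $\|r\|_\rho\le C\tau^{9/4}$. Write $2a=\zeta+g'$, where $\zeta$ is constant and $g$ is a trigonometric polynomial of mean zero. Then $\|g\|_\rho\le1$. Since $\langle a_1\rangle=b_0/(i\eta)$, we also have $|\zeta|\le C_1\tau$ for some $C_1>0$.

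Fix a Lipschitz function $\chi\colon\R\to[0,1]$ which is $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. Let $\mathcal D_b$ be the Fourier multiplier with symbol
\[
\frac{\chi_b(\phi)}{i(\eta+\phi)+\zeta},\qquad \chi_b(\phi)=\chi\Bigl(\frac{\eta+\phi}{2C_1\tau}\Bigr).
\]
Its norm is at most $C/\tau$. Consider the equation
\begin{equation}\label{fix}
y=\mathcal D_bF,\qquad F=e^gr-e^{-g}y^2.
\end{equation}
The map $y\mapsto\mathcal D_bF$ preserves a ball $\|y\|_\rho\le C\tau^{5/4}$, and on this ball it has Lipschitz constant $O(\tau^{1/4})$ in both norms. Its fixed point $y_b$ therefore obeys
\[
\|y_b\|_1\le C\tau^2,\qquad\|F\|_1\le C\tau^3,\qquad\|F\|_\rho\le C\tau^{9/4}.
\]
Moreover, $y_b\in C^1$ and $y_b'+(i\eta+\zeta)y_b=\chi_bF$, where $\chi_b$ acts as a multiplier. For $w_b=a+e^{-g}y_b$ this gives
\[
w_b'+i\eta w_b+w_b^2-V_b=-e^{-g}(1-\chi_b)F.
\]
Take $C_\eta=4C_1$. Every frequency of $(1-\chi_b)F$ obeys $|\eta+\phi|\le C_\eta\tau$, so $\ell(\phi)\ge N_\eta(C_\eta\tau)$. The bound on $\|F\|_\rho$ now implies \eqref{ric}.

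Since $a$ and $g$ are polynomials in $b$, it remains to show $\|y_b-y_{\tilde b}\|_1\le C|b-\tilde b|$, where $y_0=0$. Assume $\tau(\tilde b)\le\tau$. If $\tau(\tilde b)<\tau/2$, then $|b-\tilde b|\ge\tau/C$, while both $y_b$ and $y_{\tilde b}$ are $O(\tau^2)$. Otherwise $\|\mathcal D_b-\mathcal D_{\tilde b}\|\le C\tau^{-2}|b-\tilde b|$, and replacing $b$ by $\tilde b$ with $y=y_b$ fixed changes $F$ by at most $C\tau^{5/2}|b-\tilde b|$ in $\|\cdot\|_1$. Subtracting the two equations \eqref{fix} and using the contraction property gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

\begin{lemma}\label{Lbdd}
If $\eta\notin A_5$ and $\int_0^\infty\Phi_\eta(\tau(x))\,dx<\infty$, then $\eta^2/4\notin S$.
\end{lemma}

\begin{proof}
For large integers $j$, let $b^{(j)}$ minimize $\tau$ on the closure of $\{b(x):j\le x<j+1\}$, and put $w=w_{b^{(j)}}$ on $[j,j+1)$. Bounded variation gives
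\[
\sum_j|b^{(j+1)}-b^{(j)}|<\infty,\qquad\sum_j\int_j^{j+1}|b(x)-b^{(j)}|\,dx<\infty.
\]
By Lemma~\ref{Lric}, the function $m=i\eta/2+w$ tends to $i\eta/2$ and has summable jumps, and $\delta=V-E-m'-m^2$, defined between the jumps, is integrable near infinity.

Let $u\not\equiv0$ be a real solution of \eqref{eq}, and set $z=u'-mu$ and $R=|z|^2/\Im m$. For large $x$ we have $R\asymp u^2+u'^2$, and the jumps of $\log R$ are bounded by a constant times those of $m$. Between the jumps,
\[
z'=\delta u-mz,\qquad(\Im m)'=-2\Re m\,\Im m-\Im\delta.
\]
Since $|u|\le|z|/\Im m$,
\[
|(\log R)'|=\Bigl|\frac{2u\Re(\delta\bar z)}{|z|^2}+\frac{\Im\delta}{\Im m}\Bigr|\le\frac{3|\delta|}{\Im m}.
\]
Hence $\log R$ is bounded, and so is $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The group generated by $A$ has a $\Z$-basis of at most $d$ elements, in which points of $A_N$ have coordinates $O(N)$. For points in a fixed bounded interval, all but one of the coordinates determine the last up to $O(1)$ choices. So the interval contains $O(N^{d-1})$ points of $A_N$.

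Put $t_j=\tau^*((2^j)!)$. By \eqref{test} and monotonicity, $\sum_j2^{j(d-1)}t_j^\beta<\infty$. Thus, for each integer $M$, the set of $\eta$ with
\[
\dist(\eta,A_{2^{j+5}})\le Mt_j\quad\text{for infinitely many }j
\]
has zero $\beta$-dimensional Hausdorff measure. Let $\eta$ lie outside all these sets and outside $A_5$. For large $n$, choosing $2^j\le n<2^{j+1}$ shows that $N_\eta(C_\eta\tau^*(n!))\ge16n$. The sequence $\tau^*(n!)$ is monotone and summable, so it is eventually at most $1/n$. Therefore
\[
\int_{n!}^{(n+1)!}\Phi_\eta(\tau^*(x))\,dx\le(n+1)!\,n^{-2n}
\]
for large $n$, and this is summable. Since $\int\Phi_\eta(\tau)=\int\Phi_\eta(\tau^*)$, Lemma~\ref{Lbdd} gives $\eta^2/4\notin S$. Statements (i)--(iii) follow from (F1) and (F2).
\end{proof}

\begin{remark}\label{R3}
If $V\in L^1+L^p$ with $p$ an integer, then $\tau\in L^p$ by \cite[Lemma 2.4]{L13}. For $\eta\notin A_{8p}$ we have $\Phi_\eta(t)\le t^p$ for small $t$, so Lemma~\ref{Lbdd} shows that $S$ is finite, though with a larger exceptional set than in \cite{L13}. If $A$ generates a discrete group and $\eta$ is not in it, then $\Phi_\eta$ vanishes near $0$ and no rate of decay is needed.
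\end{remark}

\section{Resonances and barriers}\label{S4}

From now on $V$ is given by \eqref{wvn}, and $Q(x)=\sum_{k=1}^d\lambda_k\cos(\alpha_kx+\xi_k)$. Rescaling $x$ does not affect the hypotheses or the convergence of \eqref{series}. Since the cosine is even, we may therefore assume
\[
\alpha=\alpha(\omega)=(-1,\omega),\qquad\omega\in(0,\infty)^{d-1}.
\]
For integer vectors, $|m|$ is the $\ell^1$ norm, $l\le m$ is meant coordinatewise, and $l<m$ means $l\le m$ and $l\ne m$. A \emph{path} to $n>0$ is a chain $0=l_0<l_1<\dots<l_{|n|}=n$ in $\Z^d$. Define
\begin{equation}\label{path}
P_n(\eta,\alpha)=\sum_{\text{paths to }n}\ \prod_{j=1}^{|n|-1}\frac1{(l_j\cdot\alpha)(\eta-l_j\cdot\alpha)},\qquad c_n(\alpha)=P_n(n\cdot\alpha,\alpha).
\end{equation}
The number $c_n$ measures the strength of the resonance $\eta=n\cdot\alpha$ to leading order in the coupling. For Hill's equation such leading terms are classical \cite{LK}.

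\begin{defn}
A positive integer $x_0$ is a \emph{barrier} for $E$ if every real solution of \eqref{eq}, with $\vec u=(u,u')$, obeys
\[
\|\vec u(x_0)\|\le e^{-x_0^{1/5}}\max_{|x-x_0|\le\sqrt{x_0}}\|\vec u(x)\|.
\]
\end{defn}

We need a standard estimate from function theory.

\begin{lemma}\label{Ljen}
Let $f$ be analytic on $|t-t_*|<4R$, with $|f|\le e^\Xi$ and $|f(t_*)|\ge e^{-\Xi}$. Let $I=\{t\in\R:|t-t_*|\le R\}$. Then $f$ has at most $C\Xi$ zeros in $|t-t_*|\le3R$, and $\int_I\log^-|f|\le CR\Xi$. If $f$ has no zeros, then $\log^-|f|\le C\Xi$ on $|t-t_*|\le R$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
The first claim follows from Jensen's formula, and the last from Harnack's inequality for $\Xi-\log|f|$. For the integral, factor $f$ on the disc of radius $3R$ into a Blaschke product and a zero-free function. Each Blaschke factor contributes at most $CR$, and Harnack's inequality applies to the rest.
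\end{proof}

Let $\Lambda=\lambda_0$ if $\kappa=1$, and $\Lambda=\frac12\sum_{k=1}^d\lambda_k^2/(\eta^2-\alpha_k^2)$ if $\kappa=2$. Call $(\eta,\omega)\in(0,\infty)^d$ \emph{regular} if $m\cdot\alpha\notin\{0,\eta\}$ for $0<|m|\le20d$, and $\Lambda\ne0$. The regular pairs form an open set of full measure. Fix a compact box $\cR$ of regular pairs, and let $\varsigma=\pm1$ be the sign of $\Lambda$ on it. Constants may depend on $\cR$, $\gamma$ and the $\lambda_k$.

\begin{lemma}\label{Lbar}
There are $C_2$ and $N_0$ with the following property. Let $n>0$, $N=|n|\ge N_0$ and $\nu=n\cdot\alpha$, where $(\nu,\omega)\in\cR$, the components of $\alpha$ are rationally independent, and
\begin{equation}\label{dio}
|m\cdot\alpha|\ge N^{-2d}\quad\text{for }0<|m|\le2N^2.
\end{equation}
Let $K\ge1$ and $0<\delta<1$ with $K/\delta\le N^{1/2}$, and put $L=\lceil C_2K/\delta\rceil$. Assume that
\[
|c_n(\alpha)|\ge N^{-KN},\qquad N^{-d}\le h\le\min\{N^{-3/4},\gamma((LN)!)^\kappa/C_2\}.
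\]
Then for all $t\in[0,h]$ outside a set of measure at most $\delta h$, the energy $(\nu+\varsigma t)^2/4$ has a barrier $x_0\ge N^N$ with $\gamma(x_0)\ge N^{-d-1}$.
\end{lemma}

We will hold the rotation number fixed and solve for the energy, a device familiar from KAM theory; compare Moser--P\"oschel~\cite{MP}.

\begin{proof}
\emph{Step 1: an approximate Floquet solution.} For $f=\sum_m\hat f(m)e^{im\cdot\alpha x}$ use the algebra norm $\|f\|=\sum|\hat f(m)|2^{|m|}$. Let $\epsilon\in\mathbb C$ with $|\epsilon|\le N^{-1/4}$. By regularity, for $1\le j\le20d$ there are constants $z_j$ and trigonometric polynomials $a_j$, of mean zero and degree at most $j$, with
\[
a_j'+i\nu a_j=\delta_{j1}Q-z_j-\sum_{k=1}^{j-1}a_ka_{j-k}.
\]
Here $z_1=0$ and $z_2=-\langle a_1^2\rangle=\frac12\sum_{k=1}^d\lambda_k^2/(\nu^2-\alpha_k^2)$. Let $a=\sum\epsilon^ja_j$, let $g$ be the antiderivative of $2a$ of mean zero, and let
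\[
r=\epsilon Q-\sum\epsilon^jz_j-a'-i\nu a-a^2.
\]
Then $\|a\|+\|g\|\le C|\epsilon|$ and $\|r\|\le C|\epsilon|^{20d+1}$. Note that $|\epsilon|^{20d}\le N^{-5d}$.

Let $\mathcal D$ be the multiplier equal to $1/(i(m+n)\cdot\alpha)$ for $|m|\le N^2$, $m\ne-n$, and to $0$ otherwise. By \eqref{dio}, the operator $G=e^{-g}\mathcal De^g$ has norm at most $CN^{2d}$. Expanding $e^g$ to order $\epsilon^{20d}$, and using regularity on the polynomial part, gives $G1=1/(i\nu)+O(|\epsilon|)$. The system
\[
v=G(r-v^2-\zeta),\qquad\zeta=\langle G(r-v^2)\rangle/\langle G1\rangle
\]
can therefore be solved by contraction. With $F=e^g(r-v^2-\zeta)$, the solution is analytic in $\epsilon$ and obeys
\[
\langle v\rangle=0,\qquad\|v\|+|\zeta|+\|F\|\le CN^{2d}|\epsilon|^{20d+1}.
\]
Put $w=a+v$, $z=\sum\epsilon^jz_j+\zeta$ and $c=\hat F(-n)$. Since $e^gv=\mathcal DF$,
\[
w'+i\nu w+w^2=\epsilon Q-z-ce^{-g-i\nu x}-e^{-g}F_>,
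\]
where the subscript $>$ denotes the part with $|m|>N^2$. In particular $\|w'\|\le C$.

Let $f$ be the antiderivative of $w-w_>$ of mean zero. By \eqref{dio}, $\|f\|+\|f'\|\le C|\epsilon|$. The function $\psi=e^{i\nu x/2+f}$ obeys, uniformly in $x$,
\begin{equation}\label{psi}
\psi''/\psi=\epsilon Q-\nu^2/4-z-ce^{-g-i\nu x}+O(2^{-N^2}).
\end{equation}

\emph{Step 2: the leading coefficient of $c$.} In each of $g,w,F,f,e^f$, the coefficient of $\epsilon^j$ contains only modes with $|m|\le j$. Indeed, this property is preserved by products, multipliers and uniform limits. Hence $c=c^0\epsilon^N+O(\epsilon^{N+1})$ for some $c^0$, and the error term in \eqref{psi} vanishes to order greater than $N$ at $\epsilon=0$.

For $0\le m\le n$, let $\Psi_m$ be the coefficient of $\epsilon^{|m|}e^{-im\cdot\alpha x}$ in $e^f$. Then $\Psi_0=1$. Multiplying \eqref{psi} by $e^f$ and comparing coefficients gives
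\[
(m\cdot\alpha)(\nu-m\cdot\alpha)\Psi_m=\sum_{k:\,m_k>0}\tfrac12\lambda_ke^{-i\xi_k}\Psi_{m-e_k}-c^0\delta_{mn},\qquad0<m\le n.
\]
The left side vanishes at $m=n$. Solving the recursion, we obtain
\begin{equation}\label{lead}
|c^0|=|c_n(\alpha)|\prod_{k=1}^d(\lambda_k/2)^{n_k}\ge N^{-CKN}.
\end{equation}

\emph{Step 3: choice of the coupling.} For small $\epsilon\ge0$ define $E(\epsilon)$ and $t(\epsilon)$, with $t(0)=0$, by
\[
E(\epsilon)=\nu^2/4+\lambda_0\epsilon+\Re z(\epsilon)=(\nu+\varsigma t(\epsilon))^2/4.
\]
Since $z=z_2\epsilon^2+O(|\epsilon|^3)$ uniformly on the disc, Cauchy's estimate gives $t'(\epsilon)\asymp\epsilon^{\kappa-1}$ for $0<\epsilon\le N^{-1/4}/2$. So $t$ maps an interval $[0,\epsilon_1]$ onto $[0,h]$, where $\epsilon_1\asymp h^{1/\kappa}\le N^{-3/8}$.

By the maximum principle, $|c(\epsilon)/\epsilon^N|\le N^{N/4}$. Lemma~\ref{Ljen} for this function and \eqref{lead} show that the mean of $\log^-|c|$ over $[0,\epsilon_1]$ is at most $CKN\log N$. If $C_2$ is large, we may therefore discard a set of $t$ of measure at most $\delta h$ and assume
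\[
|c(\epsilon)|\ge N^{-LN/4},\qquad t(\epsilon)\ge\delta h/2.
\]
For large $C_2$ we also have $\epsilon\le\gamma((LN)!)$, so $\gamma$ takes the value $\epsilon$ at some point of $[(LN)!,\infty)$. Round that point up to an integer $x_0$. Then $x_0\ge N^{LN}$, so $|c|\ge x_0^{-1/4}$. Since $\epsilon\ge N^{-d-1/2}/C$, we have $\gamma(x_0)\ge N^{-d-1}$.

Below, $o(\cdot)$ refers to $N\to\infty$ and is uniform in all other data. We have $2^{-N^2}=o(|c|)$ because $L\le CN^{1/2}$. From $\gamma'=O(1/x)$ we get
\begin{equation}\label{frozen}
V(x)=\epsilon(\lambda_0+Q(x))+o(|c|),\qquad|x-x_0|\le\sqrt{x_0}.
\end{equation}

\emph{Step 4: growth of solutions.} The function $|\psi|^2\Im(\psi''/\psi)$ is the derivative of the bounded function $\Im(\bar\psi\psi')$, so it has mean zero. Since $|\psi|^2$ and $e^{-g}$ are $1+o(1)$, and $e^{-i\nu x}$ has mean zero, \eqref{psi} implies $\Im z=o(|c|)$.

Let $u$ be a real solution at the energy $E(\epsilon)$, and let $Z=u'\psi-u\psi'$. Then $Z=e^{i\nu x/2}(u'-i\nu u/2)+o(\|\vec u\|)$, so $|Z|\asymp\|\vec u\|$. By \eqref{psi} and \eqref{frozen},
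\[
Z'=u\psi\,(V-E-\psi''/\psi)=cue^{-i\nu x/2}+o(|cZ|)=\frac{ic}\nu\bigl(Ze^{-i\nu x}-\bar Z\bigr)+o(|cZ|).
\]
Write $-2\pi ic/\nu^2=\varrho e^{2i\vartheta}$ with $\varrho>0$, and $Z=e^{i\vartheta}(Z_1+iZ_2)$ with $Z_1,Z_2$ real. Since $c=o(1)$, integration over one period $2\pi/\nu$ gives the map
\[
(Z_1,Z_2)\mapsto\bigl((1+\varrho)Z_1,(1-\varrho)Z_2\bigr)+o(\varrho|Z|).
\]
The cone $|Z_2|\le|Z_1|$ is forward invariant, and on it each step multiplies $|Z_1|$ by at least $1+\varrho/2$. The same holds backward with $Z_1$ and $Z_2$ interchanged. Starting from $x_0$, we can take at least $\sqrt{x_0}/C$ steps in either direction, and $\varrho\ge x_0^{-1/4}/C$. So in one direction $\|\vec u\|$ grows by a factor of at least $\exp(x_0^{1/4}/C)$, and $x_0$ is a barrier.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}\label{S5}

Let $D=d-1$. Fix an integer $J\ge0$ and a half-open unit cube $\Omega$ with closure in $(0,\infty)^D$. We identify $\Omega$ with $\T^D=\R^D/\Z^D$, and constants may depend on $J$ and $\Omega$. For $\omega\in\Omega$ and large $p\in\Z^D$ with $p\ge0$, put
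\[
n(p,\omega)=(\lfloor p\cdot\omega\rfloor-J,\,p),\qquad X(p,\omega)=\log^-|c_{n(p,\omega)}(\alpha(\omega))|.
\]
We set $X=\infty$ if a denominator in \eqref{path} vanishes. Note that $n(p,\omega)\cdot\alpha$ is the point of $[J,J+1)$ congruent to $p\cdot\omega$ modulo $1$. For $D\ge2$ and $k\in\{1,2\}$, let
\[
\cB_k(N,T)=\{p\in\Z^D:N/T<p_k\le2N/T,\ \ N<p_j\le2N\text{ for }j\ne k\}.
\]
For $D=1$, let $\cB_1(N,T)=(N,2N]\cap\Z$. The following estimate is proved in Section~\ref{S6}.

\begin{lemma}\label{Lmain}
There are $c_0\in(0,\frac14)$ and $T_*>1$ such that, if $T_*\le T\le N^{c_0}$ and $(p,\omega)$ is uniformly distributed on $\cB_1(N,T)\times\Omega$, then
\[
\mathbb P\bigl(X(p,\omega)>TN\log N\bigr)\le T^{-c_0}.
\]
\end{lemma}

Take a regular box $\cR=I_0\times\Omega_0$ with $I_0\subset(J,J+1)$ and $\Omega_0\subset\Omega$. Let $\cR'$ consist of the points of $\cR$ for which $\eta$ lies in a fixed compact subinterval of the interior of $I_0$, and \eqref{dio} holds for all $N\ge N_1$, with $N_1$ fixed. For a.e.\ $\omega$, the Borel--Cantelli lemma gives $\inf_{m\ne0}|m|^{d-1/2}|m\cdot\alpha|>0$. Hence countably many sets $\cR'$, with varying $J$ and $\Omega$, cover almost all of $(0,\infty)^d$.

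Choose an integer $C_3$ such that $N\le|n(p,\omega)|\le C_3N$ for $p\in\cB_1(N,T)$ and large $N$. Put $L=\lceil C_2T^{1+c_0}\rceil$, and call $h$ \emph{admissible} for $(N,T)$ if
\begin{equation}\label{adm}
N^{-d}\le h\le\min\{(C_3N)^{-3/4},\gamma((C_3LN)!)^\kappa/C_2\}.
\end{equation}
A barrier $x_0$ is \emph{of scale} $N$ if $x_0\ge N^N$ and $\gamma(x_0)\ge(C_3N)^{-d-1}$. The next lemma uses the second moment argument of the doubly metric Khintchine theorem \cite[Chapter VII]{Ca}.

\begin{lemma}\label{Lcover}
Let $\mathcal N$ be a finite set of sufficiently large powers of $2$. For each $N\in\mathcal N$, assume $T_*\le T\le N^{c_0}$ and let $h_N$ be admissible. Let $\mathcal Z$ be the set of $(\eta,\omega)\in\cR'$ such that $\eta^2/4$ has no barrier of any scale $N\in\mathcal N$. Then
\[
|\mathcal Z|\le2T^{-c_0}+M^{-1/2},\qquad\text{where }M=\sum_{N\in\mathcal N}h_N|\cB_1(N,T)|.
\]
\end{lemma}

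\begin{proof}
The boxes $\cB_1(N,T)$, $N\in\mathcal N$, are disjoint. For $p\in\cB_1(N,T)$ let
\[
\mathcal A_p=\{(\eta,\omega)\in[J,J+1)\times\Omega:\varsigma(\eta-p\cdot\omega)\in[0,h_N]+\Z\}.
\]
These events are pairwise independent, because the vectors $(1,-p)$ are pairwise linearly independent. The number $Y$ of events which occur thus has mean $M$ and variance at most $M$, so $\int_{\mathcal Z}Y\ge M|\mathcal Z|-M^{1/2}$.

On $\mathcal A_p\cap\cR'$ we have $\eta=\nu+\varsigma t$, with $\nu=n(p,\omega)\cdot\alpha\in I_0$ and $t\in[0,h_N]$. If $X(p,\omega)\le TN\log N$, apply Lemma~\ref{Lbar} to $n(p,\omega)$ with $K=T$ and $\delta=T^{-c_0}$. It shows that the section of $\mathcal A_p\cap\mathcal Z$ at $\omega$ has measure at most $T^{-c_0}h_N$. By Lemma~\ref{Lmain}, the remaining pairs $(p,\omega)$ form a proportion at most $T^{-c_0}$. Hence $\int_{\mathcal Z}Y\le2T^{-c_0}M$.
\end{proof}

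\begin{proof}[Proof of Theorem~\ref{T2}]
Part (i) follows from Theorem~\ref{T1}. Assume that \eqref{series} diverges. Fix $T\ge T_*$, and let $h_N$ be the upper bound in \eqref{adm}. By monotonicity of $\gamma$, the sum of $N^{d-1}h_N$ over powers of $2$ diverges. The terms with $h_N<N^{-d}$ have a finite sum, and we omit them. Since $|\cB_1(N,T)|\ge N^{d-1}/(CT)$, we can make both $M$ and $\min\mathcal N$ arbitrarily large in Lemma~\ref{Lcover}. The points of $\cR'$ with only finitely many barriers therefore have measure at most $2T^{-c_0}$. Letting $T\to\infty$, we conclude that for a.e.\ $\omega$, a.e.\ $E>0$ has infinitely many barriers.

At such an energy, a solution with $\|\vec u\|=O(x)$ obeys $\vec u(x_0)\to0$ along the barriers. By constancy of the Wronskian, there cannot be two independent solutions of this kind. But by (F2) and (F3), there are two for almost every $E$ with respect to the a.c.\ part of $\mu_\theta$. So that part vanishes. The last statement follows from (F4).
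\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $\gamma(n!)^\kappa\asymp(n\log n)^{-\kappa s}$, parts (i) and (ii) follow from Theorems~\ref{T1} and \ref{T2}.

Let $\kappa s<d-1$. For small fixed $\varepsilon>0$, take $\mathcal N=\{N\}$, $T=N^\varepsilon$ and $h_N=N^{1-d+2\varepsilon}$. For large $N$ this is admissible, since $\gamma((C_3LN)!)^\kappa\ge N^{-\kappa s(1+3\varepsilon)}$. Lemma~\ref{Lcover} gives $|\mathcal Z|\le CN^{-c_0\varepsilon}$, which is summable over powers of $2$. So for a.e.\ $\omega$, a.e.\ $E>0$ has a barrier of every sufficiently large dyadic scale. Fix such an $\omega$.

A barrier of scale $N$ lies between $N^N$ and $\exp(CN^{(d+1)/s})$. Taking $\log x_1\le N<2\log x_1$, we see that large consecutive barriers $x_1<x_2$ obey
\begin{equation}\label{next}
\log x_2\le(\log x_1)^{1+(d+1)/s}.
\end{equation}
We finish with a decoupling argument of the kind used in \cite{KMP,SS}. The Dirichlet operator $H_{[x_1,x_2]}$ has $O(x_2)$ eigenvalues in a bounded interval. By the Borel--Cantelli lemma, for a.e.\ $E$, all but finitely many pairs of integers $x_1<x_2$ satisfying \eqref{next} obey
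\[
\dist\bigl(E,\sigma(H_{[x_1,x_2]})\bigr)\ge e^{-x_1^{1/6}}.
\]
Let $E$ have both properties, let $u$ be a solution with $\|\vec u\|=O(x)$, and let $x_1<x_2$ be large consecutive barriers. The affine function $\ell$ which agrees with $u$ at $x_1$ and $x_2$ is $O(x_1e^{-x_1^{1/5}})$ on $[x_1,x_2]$, and $(H_{[x_1,x_2]}-E)(u-\ell)=(E-V)\ell$. Hence
\[
\|u\|_{L^2(x_1,x_2)}\le Cx_1x_2^{1/2}\exp\bigl(x_1^{1/6}-x_1^{1/5}\bigr).
\]
By \eqref{next} these bounds are summable, so $u\in L^2$. By (F2) and (F3), for a.e.\ $\theta$, $\mu_\theta$-a.e.\ $E>0$ is an eigenvalue. Since the essential spectrum is $[0,\infty)$, this proves (iii).
\end{proof}

\section{Lower bounds for the path sums}\label{S6}

It remains to prove Lemma~\ref{Lmain}. The terms of $c_n$ have both signs, and we must rule out extreme cancellation. They have a common sign when $n\cdot\alpha=0$, and this is enough for $d=2$. For $d\ge3$ we will compute a residue of $c_n$ in terms of a shorter label and use induction.

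We write $\one=(1,\dots,1)\in\R^D$ and $\|t\|_\T=\dist(t,\Z)$. For $l\in\Z^d$, $\bar l\in\Z^D$ denotes its last $D$ coordinates. For $p>0$, let $\Gamma_p=\{\omega\in\T^D:p\cdot\omega\in\Z\}$, equipped with Haar probability measure. The map $(\omega,t)\mapsto\omega+t\one/|p|$ is a measure preserving bijection from the product of $\Gamma_p$ and any half-open unit interval onto $\T^D$. If $\bar l$ is not parallel to $p$, then $\bar l\cdot\omega$ is uniformly distributed modulo $1$ on $\Gamma_p$.

In the next lemma, the constants in the conclusions depend only on those in the hypotheses.

\begin{lemma}\label{Lline}
Let $\mathcal L$ be a finite family of affine functions, with repetitions allowed and with slopes in $[N^{-C},1]$. Let $f$ be a linear combination, with coefficients of total modulus at most $N^{CN}$, of reciprocals of products of at most $CN$ different members of $\mathcal L$. Let $t_*\in\mathbb C$, $N^{-C}\le R\le C$ and $I=\{t\in\R:|t-t_*|\le R\}$. Suppose that at most $CN$ members vanish at $t_*$, and let $f_*$ be the value at $t_*$ of $f$ times their product. Put
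\[
\Xi=N\log N+\log^-|f_*|+\sum_{\ell\in\mathcal L:\ \ell(t_*)\ne0}\log^+\frac{12R}{|\ell(t_*)|}.
\]
\begin{enumerate}[\rm(i)]
\item We have $\int_I\log^-|f|\le CR\Xi$.
\item If $N^{-C}\le\rho\le R/8$, then all $t_0\in I$ outside a set of measure $C\rho\Xi$ obey
\[
\sup_{|t-t_0|\le\rho}\log^-|f(t)|\le C\bigl(N\log N+\log^-|f(t_0)|\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde f$ be $f$ multiplied by all the factors $\ell/(12R)$ with $|\ell(t_*)|\le8R$. There are at most $C\Xi$ of these. On $|t-t_*|<4R$ they have modulus at most $1$, while the other members obey $|\ell|\ge4R$. So $\tilde f$ is analytic there, $|\tilde f|\le\min(|f|,N^{CN})$, and $|\tilde f(t_*)|\ge e^{-C\Xi}$. Lemma~\ref{Ljen} gives (i).

For (ii), remove the points within $8\rho$ of a zero of $\tilde f$ or of a member of $\mathcal L$. Only $C\Xi$ zeros are involved. For the remaining $t_0$, the function $f$ is analytic, zero-free and bounded by $N^{CN}$ on $|t-t_0|<4\rho$, so the last part of Lemma~\ref{Ljen} applies.
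\end{proof}

On a line $\omega_0+t\one/|p|$, with $p=\bar n$, the function $c_n$ has the form required in Lemma~\ref{Lline}, with $N\asymp|n|$. Each site $0<l<n$ supplies the two factors $l\cdot\alpha$ and $(n-l)\cdot\alpha$. Each factor either has slope in $[1/|p|,1]$, or is a nonzero integer constant, which we absorb in the coefficients.

\begin{lemma}\label{Lbase}
For large $p$, let $\Xi_p=\prod_j(p_j+1)+|p|\log|p|$.
\begin{enumerate}[\rm(i)]
\item We have $\int_\Omega X(p,\omega)\,d\omega\le C\Xi_p$.
\item If $|p|^{-C}\le\rho\le1/8$, then all $\omega\in\T^D$ outside a set of measure $C\rho\Xi_p$ obey
\[
\sup_{-\rho\le t\le\rho}X(p,\omega+t\one/|p|)\le C\bigl(|p|\log|p|+X(p,\omega)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega\in\Omega$ as $\omega_0+t\one/|p|$ with $t\in[J,J+1)$ and $p\cdot\omega_0\in\Z$. Then $n(p,\omega)$ equals $n=(p\cdot\omega_0,p)$, and $n\cdot\alpha(\omega_0)=0$. The points $\omega_0$ which occur cover $\Gamma_p$ at most $3^D$ times. Apply Lemma~\ref{Lline} to $c_n$ on each of these lines, with $N=|p|$, $t_*=0$ and $R=J+2$.

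For a.e.\ $\omega_0$, the sites with $l\cdot\alpha(\omega_0)=0$ are exactly those on the straight segment from $0$ to $n$. The paths which contribute to $f_*$ are those through all of these sites. Every other site on such a path contributes the factor $-(l\cdot\alpha(\omega_0))^{-2}$. All contributions therefore have the same sign, and $|f_*|\ge|p|^{-C|p|}$.

In the sum defining $\Xi$, group the factors $l\cdot\alpha$ according to $\bar l$. If $\bar l$ is not parallel to $p$, the group contributes at most $C(1+\log^-\|\bar l\cdot\omega_0\|_\T)$, which has bounded mean over $\Gamma_p$. There are at most $|p|+1$ other groups. In them, nonzero values of $l\cdot\alpha(\omega_0)$ have modulus at least $1/|p|$, so each contributes at most $C\log|p|$. Thus the mean of $\Xi$ is at most $C\Xi_p$.

Both claims now follow by integrating in $\omega_0$. In (ii) we also remove the set of measure $C\rho$ on which the shift can leave $\Omega$ or change $\lfloor p\cdot\omega\rfloor$.
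\end{proof}

The second source of positivity is an identity for closed paths.

\begin{lemma}\label{Lclosed}
Let $\alpha=\alpha(\omega)$ with $\omega\in\Omega$. Suppose that $m>0$, $|m|\le CN$, $m\cdot\alpha=0$, and $|l\cdot\alpha|\ge N^{-d}$ for $0<l<m$. Then
\[
|P_m(i,\alpha)|\ge N^{-CN},\qquad\int_J^{J+1}\log^-|P_m(\eta,\alpha)|\,d\eta\le CN\log N.
\]
\end{lemma}

\begin{proof}
For a path to $m$, the numbers $s_j=l_j\cdot\alpha$, $0\le j<|m|$, are distinct. By residues,
\[
\int_\R\prod_{j=0}^{|m|-1}\frac1{(y+s_j)^2+1/4}\,dy=2\pi\sum_j\prod_{k\ne j}\frac1{(s_k-s_j)(s_k-s_j+i)}.
\]
Since $m\cdot\alpha=0$, the differences $s_k-s_j$ are the partial sums for the path obtained by shifting the steps cyclically by $j$. So the sum of the right side over all paths is $2\pi|m|(-1)^{|m|-1}P_m(-i,\alpha)$. Each left side is at least $N^{-CN}$. As $P_m$ is real on the real axis, the first bound follows.

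The function $P_m(\cdot,\alpha)$ is rational, and its poles lie in the real set $\mathcal P=\{l\cdot\alpha:0<l<m\}$. Hence
\[
\log|P_m(i,\alpha)|\le\int_\R\log|P_m(\eta,\alpha)|\frac{d\eta}{\pi(1+\eta^2)}.
\]
We have $\log^+|P_m|\le CN\bigl(\log N+\log^-\dist(\eta,\mathcal P)\bigr)$, and $\mathcal P$ has at most $CN^d$ points. So $\log^+|P_m|$ contributes at most $CN\log N$ to the integral, and the second bound follows from the first.
\end{proof}

For $D\ge2$, let $\varpi(N,T,K)$ be the larger, over $k=1,2$, of the probabilities of $X>K$ on $\cB_k(N,T)\times\Omega$.

\begin{lemma}\label{Lstep}
Let $D\ge2$. If $T$ is sufficiently large, $T\le N^{1/(8d)}$, $T'\in\{T,T^2\}$ and $K\ge T^{3/4}N\log N$, then
\[
\varpi(N,T,K)\le C\,\varpi(N/T,T',KT^{-1/4})^{1/2}+CT^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\{k,k'\}=\{1,2\}$, and put
\begin{gather*}
\cB=\cB_k(N,T),\qquad\cB'=\cB_{k'}(N/T,T'),\qquad U=NT^{-D-1/2}/T',\\
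K'=KT^{-1/4},\qquad\varpi'=\varpi(N/T,T',K').
\end{gather*}
Then $U\ge N^{3/4}$ and $K'\ge T^{1/2}N\log N$. Let $\cQ$ be the set of primitive $q\in\Z^D$ with $U<q_k\le2U$ and $N/2<q_j\le2N$ for $j\ne k$.

In any box with this range of $q_k$, and with $k'$-side at least $U$, at least a quarter of the vectors are primitive. Indeed, counting common divisors of $q_k$ and $q_{k'}$ bounds the proportion of the others by $\sum_{j\ge2}j^{-2}+O(U^{-1}\log U)$. Thus
\begin{equation}\label{sizes}
|\cQ|\asymp N^{D-1}U\asymp T^{-1/2}|\cB'|,\qquad|\cQ|\ge N\log N.
\end{equation}
Distinct elements of $\cQ$ are not parallel, so the variables $q\cdot\omega$ modulo $1$ are pairwise independent on $\T^D$. Moreover,
\begin{equation}\label{incomp}
q_k<p'_k\quad\text{and}\quad q_{k'}>p'_{k'}\qquad\text{for }q\in\cQ,\ p'\in\cB'.
\end{equation}

\emph{Step 1: splitting the label.} Put $M=U|\cB'|T/N$ and $\Delta=T/M$. Then
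\begin{equation}\label{sizes2}
|\cB|M\asymp|\cQ||\cB'|,\qquad\Delta|\cB|\le CT^{2D+4}\le CN^{1/2},\qquad\Delta\le C/N.
\end{equation}
All but a proportion $C/T$ of the $p\in\cB$ have $p_k>N/T+2U$. For these $p$, the set $\cQ(p)=\{q\in\cQ:p-q\in\cB'\}$ consists of the primitive vectors in a box of the above kind, and $|\cQ(p)|\asymp M$. The number of $q\in\cQ(p)$ with $\|q\cdot\omega\|_\T\le\Delta$ has mean $2\Delta|\cQ(p)|\asymp T$. By Chebyshev's inequality, it is at least half its mean outside a set of $\omega$ of measure $C/T$. Counting each remaining pair $(p,\omega)$ once for every such $q$, and using \eqref{sizes2}, we get
\begin{equation}\label{edge}
\mathbb P_{\cB\times\Omega}(X>K)\le C/T+C\,\mathbb P_*\bigl(X(q+p',\omega_*+t\one/|q|)>K\bigr).
\end{equation}
Under $\mathbb P_*$, the vector $q$ is uniform on $\cQ$, the point $\omega_*$ is Haar distributed on $\Gamma_q$, and $p'\in\cB'$ and $t\in[-\Delta,\Delta]$ are uniform and independent of each other and of $(q,\omega_*)$.

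From now on we work under $\mathbb P_*$. Represent $\omega_*$ in $\Omega$, and write
\[
p=q+p',\quad\alpha_*=\alpha(\omega_*),\quad m=(q\cdot\omega_*,q),\quad n'=n(p',\omega_*),\quad n=m+n'.
\]
Then $m\cdot\alpha_*=0$, $n=n(p,\omega_*)$, and $\eta_*:=n\cdot\alpha_*=n'\cdot\alpha_*\in[J,J+1)$.

\emph{Step 2: the shorter label.} Let $\tilde\omega=\omega_*+t'\one/|q|$, where $t'$ is independent and uniform on $[-1/|\cQ|,1/|\cQ|]$. Then $\tilde\omega$ is independent of $p'$, and its density on $\T^D$ is
\[
\tfrac12\#\{q\in\cQ:\|q\cdot\omega\|_\T\le1/|\cQ|\}.
\]
By pairwise independence, this density has $L^2$ norm at most $2$. So a set of uniform probability $x$ in $\cB'\times\T^D$ contains $(p',\tilde\omega)$ with probability at most $2\sqrt x$.

We have $\omega_*=\tilde\omega+t''\one/|p'|$ with $|t''|\le\rho:=C/(T|\cQ|)$, and $\rho\,\Xi_{p'}\le CT^{-1/2}$ by \eqref{sizes}. Lemma~\ref{Lbase}(ii) and the definition of $\varpi'$ now give
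\begin{equation}\label{short}
\mathbb P_*\bigl(X(p',\omega_*)>CK'\bigr)\le C(\varpi'+T^{-1/2})^{1/2}.
\end{equation}

\emph{Step 3: the closed part.} Since $q$ is primitive, outside an event of probability $C/N$ we have $\|\bar l\cdot\omega_*\|_\T\ge N^{-d}$ for all $0<\bar l<q$. For such $(q,\omega_*)$, Lemma~\ref{Lclosed} applies to $m$ and $\alpha_*$. Lemma~\ref{Lline} also applies to $P_m(\cdot,\alpha_*)$, with $t_*=i$, $R=J+2$ and the family $\eta-l\cdot\alpha_*$, $0<l<m$. Each $\bar l$ contributes $O(1)$ to $\Xi$, so $\Xi\le C|\cQ|$.

Divide $[J,J+1)$ into $|\cB'|$ equal cells. Call a cell \emph{good} if it contains a point $t_0$ which obeys the conclusion of Lemma~\ref{Lline}(ii) with $\rho=1/|\cB'|$, and at which $\log^-|P_m|\le T^{1/2}N\log N$. On good cells, $\log^-|P_m|\le CK'$. By \eqref{sizes} and Lemma~\ref{Lclosed}, at most $CT^{-1/2}|\cB'|$ cells are not good. Which cells are good depends only on $(q,\omega_*)$.

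Let $x_j$ be the proportion of $p'\in\cB'$ for which $\eta_*$ lies in the $j$-th cell. By \eqref{incomp} and primitivity of $q$, a nonzero difference of two elements of $\cB'$ is not parallel to $q$. Its product with $\omega_*$ is therefore uniform modulo $1$, and so $\mathbb E_*\sum_jx_j^2\le3/|\cB'|$. The Cauchy--Schwarz inequality, applied to the sum of $x_j$ over the cells which are not good, gives
\begin{equation}\label{closed}
\mathbb P_*\bigl(\log^-|P_m(\eta_*,\alpha_*)|>CK'\bigr)\le CT^{-1/4}.
\end{equation}

\emph{Step 4: the residue.} There are at most $C|\cB|$ vectors $0\le\bar l\le p$. By \eqref{incomp}, only $0$ and $q$ among them are parallel to $q$. By \eqref{sizes2}, the following statements hold outside an event of probability $CN^{-1/2}$:
\begin{enumerate}[(a)]
\item $\dist(\omega_*,\partial\Omega)>1/N$ and $\|p\cdot\omega_*\|_\T>2\Delta$;
\item $\|\bar l\cdot\omega_*\|_\T\ge N^{-d}$ for all $0<\bar l\le p$ with $\bar l\ne q$;
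\item at most $N$ of these $\bar l$ obey $\|\bar l\cdot\omega_*\|_\T\le24\Delta$.
\end{enumerate}
Assume them. Consider $c_n$ on the line $\omega_*+y\one/|p|$, and let $R=\Delta|p|/|q|\le2\Delta$. The interval $|y|\le R$ corresponds to $|t|\le\Delta$ in \eqref{edge}, and on it $X(p,\cdot)=\log^-|c_n|$ by (a).

By (b), the only sites with a factor vanishing at $y=0$ are $m$ and $n'$. In both cases that factor is $m\cdot\alpha$. By \eqref{incomp}, no path passes through both sites, so we may count this factor once in the family $\mathcal L$. Split the paths through $m$ at that site. The reflection $l\mapsto n-l$ preserves weights and exchanges these paths with those through $n'$. We obtain
\[
f_*=\lim_{y\to0}(m\cdot\alpha)\,c_n(\alpha)=\frac2{\eta_*}\,P_m(\eta_*,\alpha_*)\,c_{n'}(\alpha_*).
\]
By (b) and (c), the sum in the definition of $\Xi$ is at most $CN\log N$. By \eqref{short} and \eqref{closed}, it follows that $\Xi\le CK'$ outside an event of probability $C\sqrt{\varpi'}+CT^{-1/4}$, and this event does not depend on $t$. When $\Xi\le CK'$, Lemma~\ref{Lline}(i) and Markov's inequality show that $X>K$ for at most a proportion $CK'/K=CT^{-1/4}$ of the values of $t$. Inserting this in \eqref{edge} completes the proof.
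\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmain}]
It suffices to obtain a bound $CT^{-c}$, with some $c>0$, for large $T\le N^a$, where $a=1/(16d^2)$. We can then take $c_0=\min(c/2,a)$ and enlarge $T_*$. For $D=1$, Lemma~\ref{Lbase}(i) gives the bound $C/T$.

Let $D\ge2$. Starting from $(N_0,T_0,K_0)=(N,T,TN\log N)$, define
\[
N_{j+1}=N_j/T_j,\qquad K_{j+1}=K_jT_j^{-1/4},\qquad T_{j+1}=\begin{cases}T_j^2&\text{if }T_j^2\le N^a,\\T_j&\text{otherwise.}\end{cases}
\]
Stop at the first index $j_*$ with $N_{j_*}\le N^{1/(2d)}$, and let $\varpi_j=\varpi(N_j,T_j,K_j)$. For $j<j_*$ we have $T_j\le N^a\le N_j^{1/(8d)}$. By induction $N/N_j\ge T_j/T_0$, and so
\[
K_j=T_0(N/N_j)^{3/4}N_j\log N\ge T_j^{3/4}N_j\log N_j.
\]
Thus Lemma~\ref{Lstep} applies at each $j<j_*$. At the last index, $N_{j_*}\ge N^{1/(2d)-a}$ is still large, $K_{j_*}\ge N^{3/4}$, and $\Xi_p\le CN^{1/2}$ on the corresponding boxes. Using Lemma~\ref{Lbase}(i) there, we find a constant $C_4\ge1$ with
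\[
\varpi_{j_*}\le C_4T_{j_*}^{-1/4},\qquad\varpi_j\le C_4\varpi_{j+1}^{1/2}+C_4T_j^{-1/4}\quad(j<j_*).
\]
Since $T_{j+1}\le T_j^2$, for $0<c\le1/4$ we have
\[
\varpi_{j+1}\le4C_4^2\,T_{j+1}^{-c}\quad\Longrightarrow\quad\varpi_j\le4C_4^2\,T_{j+1}^{-c/2}.
\]
Going backward from $j_*$, the exponent of $T_j$ is therefore unchanged at steps with $T_{j+1}=T_j^2$, and is halved at the other steps. At those other steps $T_j>N^{a/2}$, so there are at most $2/a$ of them. Hence $\varpi_0\le4C_4^2T^{-c}$ with $c=2^{-2-2/a}$.
\end{proof}

\end{document}
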